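\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}

\title{A short proof that cycles of linear length are Ramsey good}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuang and Wang recently proved the conjecture of Pokrovskiy and Sudakov that
$R(C_n,H)=(\chi(H)-1)(n-1)+\sigma(H)$ for every graph $H$ and every $n\ge C|H|$, where $C$ is an absolute constant. We give a short, elementary and self-contained proof, with $C=300$.
\end{abstract}

\section{Introduction}

The Ramsey number $R(C_n,H)$ is the least $N$ such that every graph on $N$ vertices contains the cycle $C_n$ or has $H$ in its complement. Let $\sigma(H)$ be the least size of a colour class in a proper $\chi(H)$-colouring of $H$. For $n\ge\sigma(H)$, the disjoint union of $\chi(H)-1$ cliques of order $n-1$ and one clique of order $\sigma(H)-1$ shows that
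\begin{equation}\label{eq:burr}
R(C_n,H)\ge(\chi(H)-1)(n-1)+\sigma(H).
\end{equation}
This bound is due to Burr~\cite{Burr}, who also proved equality for $n$ large in terms of $H$. Allen, Brightwell and Skokan~\cite{ABS} conjectured equality for $n\ge\chi(H)|H|$. Pokrovskiy and Sudakov~\cite{PS} proved it when $n\ge10^{60}|H|$ and $\sigma(H)\ge\chi(H)^{22}$, and conjectured that $n\ge C|H|$ always suffices. Haslegrave, Hyde, Kim and Liu~\cite{HHKL} proved it for $n\ge C|H|\log^4\chi(H)$. Finally, Kuang and Wang~\cite{KW} proved the Pokrovskiy--Sudakov conjecture, and noted that $C$ cannot be less than $2$. We give a new proof of their theorem.

\begin{theorem}\label{thm:main}
For every graph $H$ with at least one vertex and every $n\ge300|H|$,
\[
R(C_n,H)=(\chi(H)-1)(n-1)+\sigma(H).
\]
\end{theorem}

We write $|F|$ for the number of vertices of a graph $F$, also when $F$ is a path or a cycle. For $S\subseteq V(F)$, the \emph{closed neighbourhood} $N_F[S]$ consists of $S$ and all vertices with a neighbour in $S$. Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them. An \emph{$m$-set} is a set of $m$ vertices. Theorem~\ref{thm:main} follows in a few lines from the next statement.

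\begin{theorem}\label{thm:local}
Let $m,q,n$ be positive integers with $n\ge150qm$. Let $G$ be a graph with at least $m$ vertices such that
\begin{itemize}
\item[\textup{(a)}] $G$ does not contain $q$ pairwise anticomplete $m$-sets, and
\item[\textup{(b)}] $|N_G[S]|\ge n$ for every $m$-set $S$.
\end{itemize}
Then $G$ contains $C_n$.
\end{theorem}

\paragraph{What is new.}
To our knowledge, the proof in~\cite{KW} is the only previous one. It uses sublinear expanders of variable rate, the construction and repeated splicing of switching structures, and a stability argument. It also invokes the main theorems of~\cite{PS} and~\cite{HHKL}, and its unspecified constant is at least $10^{60}$. The proof below uses none of these tools, treats all graphs $H$ at once, and quotes no result without proof. Theorem~\ref{thm:local} and the explicit constant are also new. In particular, the conjecture of~\cite{ABS} holds whenever $\chi(H)\ge300$.

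As in the earlier work, we look for a path whose length can be finely adjusted, and for a cycle of length at least $n$ through it. Each of these two tasks is handled by one new idea.
\begin{enumerate}
\item Suppose that paths from $x$, all on the same vertex set, can end anywhere in a set $S$. Let $Q$ be a cycle among the unused neighbours of $S$. We may enter $Q$ at \emph{any} vertex, so we may end at any vertex of $Q$ after using any positive number of its vertices. Iterating this gives the adjustable path (Lemma~\ref{lem:build}).
\item We place the adjustable path at the end of as long a path as possible. If it cannot be closed into a cycle of length at least $n$, then the graph beyond it expands well enough to contain another adjustable path, which is a contradiction (Section~\ref{sec:proof}).
\end{enumerate}

The other ingredients are known, and we include their proofs. The induction in Section~\ref{sec:reduction} is standard; see~\cite{PSpaths}. Lemma~\ref{lem:posa} is a rooted form of an argument of Pokrovskiy and Sudakov~\cite{PSpaths}, which combines P\'osa's lemma~\cite{Posa} with an observation of Brandt, Broersma, Diestel and Kriesell~\cite{BBDK}. Lemma~\ref{lem:chop} is the chopping argument of Nikiforov~\cite{Nik}, also used in~\cite{KW}. The first idea above can be viewed as an extension of Nikiforov's chains of triangles.

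\section{Theorem~\ref{thm:local} implies Theorem~\ref{thm:main}}\label{sec:reduction}

Colour $H$ properly with $k=\chi(H)$ classes, of sizes $\sigma(H)=m_1\le\dots\le m_k$. By~\eqref{eq:burr}, it suffices to prove the following statement.
\begin{quote}
If $1\le m_1\le\dots\le m_k$ and $n\ge300\sum_i m_i$, then every $C_n$-free graph $G$ with $|G|\ge(k-1)(n-1)+m_1$ has pairwise anticomplete sets of sizes $m_1,\dots,m_k$.
\end{quote}
We use induction on $k$, the case $k=1$ being trivial. For $k\ge2$, put $m=m_2$ and $q=\sum_i\lceil m_i/m\rceil$. Then $qm\le2m_2+\sum_{i\ge3}2m_i$, so $n\ge150qm$. Also $|G|\ge n\ge m$. By Theorem~\ref{thm:local}, either (a) or (b) fails.

If (a) fails, split the $q$ anticomplete sets into $k$ groups, with $\lceil m_i/m\rceil$ sets in the $i$th group, and take $m_i$ vertices from the union of that group. If (b) fails for $S$, then $G-N_G[S]$ has at least $(k-2)(n-1)+m_1$ vertices. By induction it has pairwise anticomplete sets of sizes $m_1,m_3,\dots,m_k$, and we add $S$ to this family. \qed

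\section{Rotations}

From now on $m,q,n$ and $G$ are as in Theorem~\ref{thm:local}. Put
\[
w=qm,\qquad\text{so that}\qquad n\ge150w.
\]
Call a graph $F$ \emph{$t$-rich} if $|F|\ge m$ and $|N_F[S]|\ge t$ for every $m$-set $S\subseteq V(F)$. The same bound then holds for larger sets. By (b), $G$ is $n$-rich.

If $t\ge2m$, then every $t$-rich graph has a $t$-rich component. Indeed, any component with at least $m$ vertices will do. If there were none, some union $S$ of components would satisfy $m\le|S|=|N_F[S]|<2m$.

\begin{lemma}\label{lem:posa}
Let $F$ be a connected $12m$-rich graph and let $x\in V(F)$. There are a set $W\subseteq V(F)$ and an $m$-set $S\subseteq W$ such that
\begin{itemize}
\item[\textup{(i)}] for each $s\in S$ there is an $x$--$s$ path with vertex set $W$, and
\item[\textup{(ii)}] some cycle in $F[W]$ contains all of $N_F[S]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X$ be a largest set with $|X|<m$ and $|N_F[X]|\le3|X|$; it may be empty. Put $F'=F-X$. Let $L$ be a shortest path from $x$ to $V(F')$, and call its last vertex $v_1$. Let $P=v_1\dots v_r$ be a longest path in $F'$ starting at $v_1$.

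If $u_1\dots u_r$ is a path in $F'$ and $u_iu_r$ is an edge with $i\le r-2$, then the path $u_1\dots u_iu_ru_{r-1}\dots u_{i+1}$ is its \emph{rotation} with \emph{pivot} $u_i$. Call a path \emph{derived} if it arises from $P$ by zero or more rotations, and let $T$ be the set of last vertices of derived paths. By the maximality of $P$, we have $N_{F'}[T]\subseteq V(P)$.

Every $u\in N_{F'}[T]$ lies in $T$ or next to a vertex of $T$ on $P$. Suppose not. The edge deleted in a rotation has an end in $T$, so $u$ has the same neighbours on every derived path as on $P$. Take a derived path whose last vertex is adjacent to $u$. The successor of $u$ on this path is either last already, or becomes last after the rotation with pivot $u$. So it lies in $T$, a contradiction.

Hence $|N_{F'}[T]|\le3|T|$, and so $|N_F[X\cup T]|\le3|X\cup T|$. The maximality of $X$ gives $|X\cup T|\ge m$, and richness then gives $|X\cup T|\ge4m$. As $|N_F[X]|<3m$, there is an $m$-set $S\subseteq T\setminus N_F[X]$. It satisfies $N_F[S]\subseteq N_{F'}[T]$, and (i) holds with $W=V(L)\cup V(P)$.

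For (ii), let $v_i$ be the first vertex of $P$ in $N_{F'}[T]$. Since $|T|\ge3$, we have $i\le r-2$. All pivots lie in $N_{F'}[T]$, so every derived path begins with $v_1\dots v_i$. Thus $v_i\notin T$, and $v_i$ has a neighbour $s\in T$. On a derived path ending at $s$, the edge $sv_i$ closes a cycle with vertex set $\{v_i,\dots,v_r\}\supseteq N_{F'}[T]$.
\end{proof}

Hypothesis (a) is used only through the following lemma.

\begin{lemma}\label{lem:greedy}
\textup{(i)} Every induced path in $G$ has fewer than $2w$ vertices.

\textup{(ii)} If $t\ge12m$ and $U\subseteq V(G)$ has $|U|\ge qt$, then $G[U]$ has a connected $t$-rich induced subgraph, and it contains a cycle with at least $t$ vertices.
\end{lemma}

\begin{proof}
(i) Otherwise, cut an induced path on $2qm$ vertices into $2q$ segments of $m$ vertices. Taking every second segment contradicts (a).

(ii) Start with $G[U]$. While the current graph has an $m$-set whose closed neighbourhood in it has fewer than $t$ vertices, delete that closed neighbourhood. The chosen $m$-sets are pairwise anticomplete, so there are at most $q-1$ deletions. At least $t$ vertices remain, and they induce a $t$-rich graph. Take a $t$-rich component of it. Lemma~\ref{lem:posa}(ii), applied to this component, gives the cycle.
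\end{proof}

\section{Flexible paths}

An $x$--$y$ path $A$ in $G$ is \emph{flexible} if $|A|\le28w$ and, for each $j\in\{0,\dots,2w\}$, the graph $G[V(A)]$ contains an $x$--$y$ path with exactly $|A|-j$ vertices.

\begin{lemma}\label{lem:chop}
If a cycle of $G$ with at least $n$ vertices has a flexible subpath $A$, then $G$ contains~$C_n$.
\end{lemma}

\begin{proof}
Among the cycles with at least $n$ vertices that have $A$ as a subpath, let $C$ be a shortest one. As $n\ge|A|+2w$, it has $2w$ consecutive vertices outside $A$. By Lemma~\ref{lem:greedy}(i), they span a chord. This chord gives a shorter cycle through $A$ with more than $|C|-2w$ vertices. The choice of $C$ therefore forces $|C|-n<2w$. Now replace $A$ by a path in $G[V(A)]$ with the same ends and $|C|-n$ fewer vertices.
\end{proof}

\begin{lemma}\label{lem:build}
Let $F$ be a connected $60w$-rich induced subgraph of $G$ and let $x\in V(F)$. Then $F$ contains a flexible path $A$ from $x$ to some vertex $y$, and a cycle with at least $24m$ vertices that is disjoint from $A$ and contains a neighbour of $y$.
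\end{lemma}

\begin{proof}
A \emph{state} is a triple $(W,S,f)$, where $S\subseteq W\subseteq V(F)$, $|S|\ge m$ and $f\ge0$ is an integer, such that $|W|\le12w+2f$ and
\begin{equation}\label{eq:state}
\text{for all $s\in S$ and $0\le j\le f$, there is an $x$--$s$ path in $F[W]$ with $|W|-j$ vertices.}
\end{equation}

We first find a state with $f=0$. Since $F$ is connected and $|F|\ge60w$, there is a set $U\ni x$ of $12w$ vertices with $F[U]$ connected. By Lemma~\ref{lem:greedy}(ii), $F[U]$ has a connected $12m$-rich induced subgraph $F_0$. Take a shortest path $L$ in $F[U]$ from $x$ to $F_0$. Lemma~\ref{lem:posa}, applied to $F_0$ and the last vertex of $L$, gives sets $W_0$ and $S_0$. Then $(V(L)\cup W_0,S_0,0)$ is a state.

Now let $(W,S,f)$ be a state with $f<2w$. Then $|W|<16w$, so we can choose $12w$ vertices of $N_F[S]\setminus W$. By Lemma~\ref{lem:greedy}(ii), there is a cycle $Q$ among them with $12m\le|Q|\le12w$. We claim that
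\[
\bigl(W\cup V(Q),\;V(Q),\;f+|Q|-1\bigr)
\]
is a state. The size bound holds because $|Q|\le2(|Q|-1)$. To check~\eqref{eq:state}, let $z\in V(Q)$, $0\le i\le|Q|-1$ and $0\le j\le f$. Take an arc of $Q$ that has $|Q|-i$ vertices and ends at $z$. Its first vertex, like every vertex of $Q$, has a neighbour $s\in S$. Precede the arc by an $x$--$s$ path in $F[W]$ with $|W|-j$ vertices. This gives an $x$--$z$ path with $|W|+|Q|-(i+j)$ vertices. As $i+j$ takes every value from $0$ to $f+|Q|-1$, the claim follows.

Repeat this step until $f\ge2w$ for the first time. Then $|W|\le16w+12w=28w$, and so $|N_F[S]\setminus W|\ge24w$. By Lemma~\ref{lem:greedy}(ii), there is a cycle with at least $24m$ vertices in $N_F[S]\setminus W$. Choose $y\in S$ with a neighbour on this cycle, and let $A$ be an $x$--$y$ path with vertex set $W$. By~\eqref{eq:state}, $A$ exists and is flexible.
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}\label{sec:proof}

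Suppose that $G$ has no $C_n$. We write concatenation of paths as juxtaposition. A \emph{configuration} is a triple $(B,A,Q)$ such that
\begin{itemize}
\item $BA$ is a path in $G$, where $B$ may be empty and $A$ is flexible;
\item $Q$ is a cycle in $G-V(BA)$ with $|Q|\ge24m$;
\item the component $K$ of $G-V(BA)$ containing $Q$ contains a neighbour of the last vertex of $A$.
\end{itemize}
Lemma~\ref{lem:build}, applied to an $n$-rich component of $G$, gives a configuration with $B$ empty. Choose a configuration with $|B|$ maximum and, subject to this, with $|Q|$ maximum. Then $Q$ is a longest cycle in $K$.

Let $L$ be a shortest path in $K$ that starts at a neighbour of the last vertex of $A$ and ends on $Q$. It meets $Q$ only in its last vertex $v$. It is induced, so $|L|<2w$ by Lemma~\ref{lem:greedy}(i). Let $P$ be the path $BAL$, and let $D$ be the component of $G-V(P)$ containing the path $Q-v$. Note that $D\subseteq K$ and $|D|\ge m$.

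Call a vertex $z$ of $D$ \emph{$\ell$-reachable} if $D$ contains a path with at least $\ell$ vertices from a neighbour of $v$ to $z$.

\begin{claim}
If $S$ is an $m$-set of $\ell$-reachable vertices, then $|N_D[S]|\ge120w$ or $|N_D[S]|>\ell$.
\end{claim}

\begin{proof}
Put $Z=N_G[S]\cap V(P)$. Since $D$ is a component of $G-V(P)$, hypothesis (b) gives
\[
|Z|+|N_D[S]|=|N_G[S]|\ge n.
\]
If $Z$ misses $B$, then $|Z|\le|A|+|L|\le30w$, and so $|N_D[S]|\ge120w$.

Otherwise the first vertex $p$ of $P$ in $Z$ lies on $B$. Let $s\in S$ be a neighbour of $p$. Follow $P$ from $p$ to $v$, continue through at least $\ell$ vertices of $D$ to $s$, and return to $p$. This cycle contains $Z$ and has $A$ as a subpath. By Lemma~\ref{lem:chop}, it has fewer than $n$ vertices. So $|Z|+\ell<n$, which gives $|N_D[S]|>\ell$.
\end{proof}

Every vertex $z$ of $D$ is $(|Q|/2)$-reachable. Indeed, take a shortest path in $D$ from $Q-v$ to $z$, and let $u$ be its first vertex. Precede it by a longest $v$--$u$ arc of $Q$, with $v$ omitted. By the Claim,
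\begin{equation}\label{eq:rich}
D\text{ is }\min\{|Q|/2,\,120w\}\text{-rich}.
\end{equation}

In particular, $D$ is $12m$-rich. Let $x$ be a neighbour of $v$ on $Q$, and apply Lemma~\ref{lem:posa} to $D$ and $x$ to obtain $W$ and $S$. By part (i) of that lemma, all vertices of $S$ are $|W|$-reachable. By part (ii), $|N_D[S]|\le|W|$. The Claim therefore gives $|N_D[S]|\ge120w$. By part (ii) again, $D$ contains a cycle with at least $120w$ vertices. As $Q$ is a longest cycle in $K$, we conclude that $|Q|\ge120w$.

Now~\eqref{eq:rich} shows that $D$ is $60w$-rich. Apply Lemma~\ref{lem:build} to $D$ and $x$ to obtain a flexible path $A'$ and a cycle $Q'$. Then $(P,A',Q')$ is a configuration, and $|P|>|B|$. This contradicts the maximality of $|B|$, and completes the proof of Theorems~\ref{thm:local} and~\ref{thm:main}. \qed

\end{document}
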